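\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}
\title[The quantum three-wave interaction]{The Plancherel decomposition of the
quantum three-wave interaction and the complete spectrum of a fermionic
superradiance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum three-wave interaction on the line is diagonalized for all particle
numbers, all couplings, all triples of distinct velocities and all admissible
Bose or Fermi statistics. The Hamiltonian is shown to be essentially
self-adjoint, and an explicit family of Bethe states is shown to be complete and
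orthogonal, with an explicit Plancherel measure. The bound clusters are
classified and asymptotic completeness is proved.

The superradiance model of Bogolubov and Prykarpatsky is a special case. Its
scattering operator is calculated. Photonic quantum solitons, which were
expected when the light speed in the medium satisfies $0<\beta<1$, are shown to
be absent there and present for $|\beta|>1$.
\end{abstract}
\maketitle

\section{Introduction}

The simplest integrable field theory in which particles decay and recombine is
the three-wave interaction
\begin{equation}\label{H}
\bH=\int_{\mathbb R}\big[-iv_aa^\dagger a_x-iv_bb^\dagger b_x-iv_cc^\dagger c_x
+g(a^\dagger b^\dagger c+c^\dagger ba)\big]dx .
\end{equation}
Its bosonic version was treated by Kulish and Reshetikhin \cite{KR} and by
Wadati and Ohkuma \cite{WO}, and the versions with fermions by Ohkuma and Wadati
\cite{OW}; see also \cite{Ku,PG}. These works construct Bethe states, localized
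ones among them. Beals, Sattinger and Williams \cite{BSW} gave the states in
closed form for two fermions whose velocities bracket that of the boson, and
built a Dirac sea from them. Bogolubov and Prykarpatsky \cite{BP} proposed
\eqref{H}, with fermions $a,c$ and a boson $b$, as a model of superradiance.
They based its exact solvability on a Lax operator and an $R$-matrix, and left
its solitons for later study.

Formal eigenfunctions and commuting charges determine the dynamics only if one
knows which eigenfunctions enter the spectral resolution, and with what weights.
To our knowledge this has not been proved for any version of \eqref{H} with
three distinct velocities. (Theorem 5.1 of \cite{BSW} speaks of a basis, but its
proof verifies a regularity condition.) We prove it here for all versions.
Theorem \ref{main} gives an explicit unitary transform which diagonalizes $\bH$,
and Theorem \ref{scat} gives asymptotic completeness. Name the fields so that
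$v_a$ is not the middle velocity. Then the composite objects in the spectrum are
exactly the following:
\begin{itemize}
\item strings of $a$-quanta, if $a$ is a boson;
\item strings of $b$-quanta, if $b$ is a boson and $v_c$ is the middle velocity;
\item bound states of $r-1$ quanta $a$ and $r$ quanta $b$, if $b$ is a fermion
and $v_b$ is the middle velocity. Here $r=2$ if $a$ is a boson, and every
$r\ge2$ occurs if $a$ is a fermion.
\end{itemize}
No priority is claimed for the individual eigenfunctions.

The method goes back to the contour integrals of Yudson \cite{Yu} for the Dicke
model, and of Heckman and Opdam \cite{HO} and Tracy and Widom \cite{TW} for the
Bose gas. When $v_b$ is the middle velocity, as in \cite{BP}, the two families
of rapidities would have to be shifted in incompatible directions. We avoid this
by regarding $b$ and $c$ as the two levels of an atom and treating the field $a$
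through operators which transport the atoms. Only one family of rapidities is
then left to shift. We also use Yang's operator \cite{Ya}, the idea of fusion
\cite{KRS}, and a scalar residue formula from \cite{BBC}, stated in
\eqref{res}.

\section{Fock space, contact conditions and Bethe clusters}

Let $\tau_a,\tau_b$ equal $1$ for a boson and $-1$ for a fermion. The field $c$
has statistics $\tau_a\tau_b$, and distinct Fermi fields anticommute. Let $g>0$,
let the velocities be distinct, and let $\bP$ be the momentum. After exchanging
$a$ with $b$ and reflecting $x$ if necessary, $v_a$ is the largest velocity. We
shall diagonalize $\bH$ and $\bP$ together, so we may replace $\bH$ by
$(\bH-v_c\bP)/(v_a-v_c)$. Thus $v_a=1$, $v_c=0$ and $v_b=v<1$, $v\neq0$. Put
\begin{equation}
\sigma=-1/v,\qquad \varsigma=\operatorname{sgn}\sigma,\qquad
\kappa=g^2/(1-v),\qquad h=i\tau_b\kappa .
\end{equation}
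Either $\sigma>0$ and $v_c$ is the middle velocity, or $\sigma<-1$ and $v_b$ is.
In both cases \emph{$\sigma$ and $\sigma+1$ have the same sign}, and
$g^2=\kappa(\sigma+1)/\sigma$.

The numbers $n=N_a+N_c$ and $m=N_b+N_c$ are conserved. A vector of the sector
$\cH_{n,m}$ is a sum over words $W$ in the letters $a,b,c$,
\[
f=\sum_W\int_{z_1<\dots<z_\ell}f_W(z)\,W_1^\dagger(z_1)\cdots
W_\ell^\dagger(z_\ell)|0\rangle\,dz,\qquad \|f\|^2=\sum_W\|f_W\|^2 .
\]
If $\tau_a=\tau_b=-1$, we absorb into $f_W$ one minus sign for each pair $k<l$
with $W_k\in\{b,c\}$, $W_l\in\{a,c\}$. Scalar products are antilinear in the
first argument.

We write $f_{ab}$ for the boundary value of a component when two neighbouring
letters $ab$ are at the same point, and similarly for other pairs. Letters not
displayed are the same throughout an equation. As in \cite{BSW}, a function is
assigned the mean of its two limits at a jump. The delta functions in the formal
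expression $\bH f$ cancel exactly when
\begin{equation}\label{bc}
(1-v)(f_{ab}-f_{ba})=igf_c,\qquad f_{ac}=\tau_af_{ca},\qquad
f_{bc}=\tau_bf_{cb},
\end{equation}
and what remains is
\begin{equation}\label{Hf}
(\bH f)_W=-i\sum_kv_{W_k}\partial_kf_W+\frac g2\sum_{k:\,W_k=c}(f_{ab}+f_{ba}),
\end{equation}
where $ab$ or $ba$ replaces the $k$-th letter. We define $\bH$ by \eqref{Hf} on
the space $\mathcal D$ of vectors which satisfy \eqref{bc} and whose components
are smooth on the closed chambers and decrease rapidly with all derivatives.

Take distinct complex rapidities $\lambda_1,\dots,\lambda_n$ and distinct
$\mu_1,\dots,\mu_m$. A \emph{filling} of a word puts one $\lambda$ on each $a$,
one $\mu$ on each $b$, and one of each on each $c$, using every rapidity once.
Its \emph{weight} is a product over all pairs of rapidities. A pair
$\lambda,\mu$ contributes
\[
\lambda-\mu+i\kappa/2,\qquad g,\qquad\text{or}\qquad \lambda-\mu-i\kappa/2,
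\]
according as $\lambda$ is to the left of $\mu$, on the same letter, or to the
right. Two $\lambda$'s, with $p$ to the left of $q$, contribute $\zeta_a(p-q)$,
and two $\mu$'s contribute $\zeta_b(p-q)$. Here $\zeta_a(t)$ and $\zeta_b(t)$
equal $(t-i\kappa)/t$ for a boson and $1/t$ for a fermion. If $z(p)$ denotes the
position of the rapidity $p$, the Bethe function is
\begin{equation}\label{Psi}
\Psi_W(z)=\sum_{\text{fillings}}(\text{weight})\,
\exp\Big(i\sum\lambda\,z(\lambda)+i\sigma\sum\mu\,z(\mu)\Big).
\end{equation}

\begin{lemma}\label{L1}
The operator $\bH$ is symmetric on $\mathcal D$. The function \eqref{Psi}
satisfies \eqref{bc} and is a formal eigenfunction of $\bH$ and $\bP$ with
eigenvalues $\sum\lambda-\sum\mu$ and $\sum\lambda+\sigma\sum\mu$.
\end{lemma}

\begin{proof}
Integrate $\langle f',\bH f\rangle-\langle\bH f',f\rangle$ by parts. Walls
between equal letters give nothing, the walls $ac$ and $ca$ cancel, and so do
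$bc$ and $cb$. With $f_*=(f_{ab}+f_{ba})/2$, the walls $ab$ and $ba$ give
\[
-i(1-v)(\bar f'_{ab}f_{ab}-\bar f'_{ba}f_{ba})=g(\bar f'_*f_c-\bar f'_cf_*),
\]
which cancels the contribution of the second sum in \eqref{Hf}.

Corresponding fillings of $ab$, $c$ and $ba$ differ only in the factor of one
pair $\lambda,\mu$. This gives the first condition \eqref{bc}. It also shows
that each $c$ contributes $\lambda-\mu$ to \eqref{Hf}, while $a$ and $b$
contribute $\lambda$ and $-\mu$. For $ac$ and $ca$ one must add the two
orderings of $\lambda_1,\lambda_2$ in
\[
\zeta_a(\lambda_1-\lambda_2)(\lambda_1-\mu+i\kappa/2)\quad\text{and}\quad
\zeta_a(\lambda_1-\lambda_2)(\lambda_2-\mu-i\kappa/2).
\]
For bosons both sums are $\lambda_1+\lambda_2-2\mu$, and for fermions they are
$1$ and $-1$. For $bc$ and $cb$ the analogous sums are both
$2\lambda-\mu_1-\mu_2$, or are $-1$ and $1$. The eigenvalue of $\bP$ is read off
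from \eqref{Psi}.
\end{proof}

A \emph{cluster} with centre $u\in\mathbb R$ is one of the following ordered
chains:
\begin{align*}
A_r&:\ \lambda_1,\dots,\lambda_r,&&\lambda_j=u+i\kappa(j-\tfrac{r+1}2);\\
B_r&:\ \mu_1,\dots,\mu_r,&&\mu_j=u+i\kappa(j-\tfrac{r+1}2);\\
C_r&:\ \mu_1,\lambda_1,\mu_2,\dots,\lambda_{r-1},\mu_r,&&
\mu_j=u-i\kappa(j-\tfrac{r+1}2),\quad\lambda_j=\mu_j-\tfrac{i\kappa}2 .
\end{align*}
The clusters $A_1$ and $B_1$ are always allowed, and $C_r$ is used only for
$r\ge2$. The table says when the other clusters are allowed, and defines the
density $\varpi$ and the velocity $V$ of every cluster.
\begin{equation}\label{table}
\begin{array}{c|l|l|l}
&\text{allowed for $r\ge2$ when}&\varpi&V\\ \hline
A_r&\tau_a=1&r!(r-1)!\,\kappa^{r-1}&1\\
B_r&\tau_b=1,\ \sigma>0&r!(r-1)!\,\kappa^{r-1}|\sigma|^r&v\\
C_r&\tau_b=-1,\ \sigma<0,&(r-1)!^2\kappa^{2r-2}|\sigma|^r&v/(r-(r-1)v)\\
&\text{and $r=2$ if $\tau_a=1$}&&
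\end{array}
\end{equation}
If a cluster $J$ contains $n_J$ rapidities $\lambda$ and $m_J$ rapidities $\mu$,
put $M_J=n_J+\sigma m_J$. Its momentum is $M_Ju_J$ and its energy is
$V_JM_Ju_J$. For $B$- and $C$-clusters $M_J$ has the sign $\varsigma$.

Let $\Lambda_{n,m}$ be the set of unordered families $u$ of allowed clusters
with distinct centres and with $\sum n_J=n$, $\sum m_J=m$. We list the clusters
in the \emph{standard order}: by decreasing velocity, and by increasing centre
when the velocities agree. The centres are local coordinates on
$\Lambda_{n,m}$, and we set
\begin{equation}\label{meas}
d\mathfrak m=\prod_J\varpi_J\frac{du_J}{2\pi},\qquad
\mathcal E(u)=\sum_JV_JM_Ju_J .
\end{equation}
Let $Z(u)$ be the weight of the filling, without letters $c$, in which the
chains follow one another in the standard order. None of its factors vanishes.
We put $\Psi_u=\Psi/Z(u)$ and, for test functions
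$\varphi\in C_c^\infty(\Lambda_{n,m})$,
\[
\Psi[\varphi]=\int\varphi(u)\Psi_u\dm .
\]
Moving a cluster $I$ from the left of a cluster $J$ to its right multiplies a
weight by
\begin{equation}\label{SIJ}
S_{IJ}=\prod_{p\in I,\,q\in J}s(p,q),\qquad
s(p,q)=\begin{cases}
\frac{p-q-i\kappa/2}{p-q+i\kappa/2}&\text{for different species},\\[2pt]
\frac{p-q+i\kappa}{p-q-i\kappa}&\text{for one Bose species},\\
-1&\text{for one Fermi species}.
\end{cases}
\end{equation}
The $\lambda$'s and the $\mu$'s of a cluster are each closed under conjugation,
so $|S_{IJ}|=1$.

\begin{lemma}\label{L2}
A filling contributes to $\Psi_u$ only if it respects the order of every chain.
Its term has the form $\theta(u)\prod_Je^{iM_Ju_JX_J}\chi_J$, where $\theta$ is
smooth,
$M_JX_J=\sum_{\lambda\in J}z(\lambda)+\sigma\sum_{\mu\in J}z(\mu)$, and $\chi_J$
is a decaying exponential of the gaps in the chain $J$, independent of $u$.
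Consequently $\Psi[\varphi]\in\mathcal D$ and
$\bH\Psi[\varphi]=\Psi[\mathcal E\varphi]$.
\end{lemma}

\begin{proof}
Two consecutive members of a chain in the wrong order contribute a zero factor.
For the remaining fillings, sum the real part of the exponent by parts. The
$j$-th gap of $A_r$ has decay rate $\kappa j(r-j)/2$, and that of $B_r$ has rate
$\sigma\kappa j(r-j)/2$. The gaps of $C_r$ before and after $\lambda_j$ have
rates
\[
\tfrac\kappa2(r-j)(1+j|\sigma+1|),\qquad\tfrac\kappa2j(1+(r-j)|\sigma+1|).
\]
All are positive for allowed clusters. Integration against $\varphi$ produces a
Schwartz function of the $X_J$, and Lemma \ref{L1} applies.
\end{proof}

Let $\cF=\bigoplus_k\cH_{k,0}$ be the Fock space of $a$, and write
$\psi[\varphi]$ for the packets in $\cF$. We shall use the fact that
\begin{equation}\label{bose}
\varphi\mapsto\psi[\varphi]\ \text{ extends to a unitary map }\
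L^2(\Lambda_{k,0},\mathfrak m)\to\cH_{k,0}.
\end{equation}
For fermions this is the Fourier transform of antisymmetric functions. For
bosons it is the known expansion for the attractive Bose gas \cite{Ox,HO,PS}. It
is also the case $n=0$, $\tau_b=1$, $\sigma=1$ of Theorem \ref{main}, whose
proof in that case does not use \eqref{bose}.

\section{Transport operators, exchange relation and fused atoms}

\subsection{Transport}
Call the letters $b$ and $c$ \emph{atoms}, and let their positions be
$y\in\Delta=\{y_1\le\dots\le y_m\}$. Then $\cH_{n,m}=L^2(\Delta;\cK)$, where
$\cK$ is the subspace of $\cF\otimes(\mathbb C^2)^{\otimes m}$ on which
$N_a+N_c=n$, and $\mathbb C^2$ has basis $b,c$. No signs are inserted in this
identification. We denote the positions of the letters $a$ by $x$. Let $\rho_j$
act as $\sigma$ or $\sigma+1$ according as atom $j$ is $b$ or $c$, and put
$\rho=\rho_1\cdots\rho_m$.

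Let $\Phi_\lambda(y;\mu)$ be the part of \eqref{Psi} in which $\mu_j$ sits at
$y_j$, with the factors $\zeta_b$ omitted and $g$ replaced by $\sqrt\kappa$. With
$\zeta(\mu)=\prod_{p<q}\zeta_b(\mu_p-\mu_q)$ we have
\begin{equation}\label{PsiPhi}
\Psi(y)=(\rho/\sigma^m)^{1/2}\sum_{w\in S_m}\zeta(w\mu)\Phi_\lambda(y;w\mu).
\end{equation}
Move atom $j$ between its neighbours, and write $y,\mu$ for $y_j,\mu_j$. The
comparison of fillings in Lemma \ref{L1} shows that $\Phi_\lambda$ solves
\begin{equation}\label{tr}
\begin{aligned}
\partial_yf_b&=i\sigma\mu f_b,&
\partial_yf_c&=\big(i(\sigma+1)\mu-\kappa/2\big)f_c+i\sqrt\kappa f_{ba},\\
f_{ab}&=f_{ba}+i\sqrt\kappa f_c,\quad& f_{ac}&=\tau_af_{ca},
\end{aligned}
\end{equation}
where the displayed atom is the moving one. This is a quantum stochastic
equation in the sense of \cite{HP}, written in components. We solve it directly.

Label components by the state of the atom and the number of letters $a$ to its
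left. For increasing $y$ the system is triangular in the order
$(b,0),(c,0),(b,1),(c,1),\dots$. Indeed, for fixed $x$ each component solves a
scalar equation whose source and starting value are given by the initial data or
by earlier components. The function $e^{-i\sigma\mu y}f_b$ does not depend on
$y$, so its boundary values require no regularity in $x$. By induction and the
Schwarz inequality, on a bounded $y$-interval the $L^2(dx)$ norm of $\sup_y|f|$
is bounded by a constant times that of the data. For decreasing $y$ one
eliminates $f_{ba}$ from the source and reverses the order.

We obtain a strongly continuous propagator $U_j(y,y';\mu)$ on $\cK$, entire in
$\mu$. It affects only atom $j$ and the field between $y'$ and $y$. For two
solutions $f,f'$ with parameters $\mu,\mu'$,
\begin{equation}\label{flux}
\partial_y\langle f',f\rangle=i(\mu-\bar\mu')\langle f',\rho_jf\rangle .
\end{equation}
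To see this, note that the jumps contribute
\[
\bar f'_{ab}f_{ab}-\bar f'_{ba}f_{ba}
=\kappa\bar f'_cf_c+i\sqrt\kappa(\bar f'_{ba}f_c-\bar f'_cf_{ba}),
\]
and the $\kappa$-dependent terms in the equation for $f_c$ contribute the
opposite. It follows from \eqref{flux} that
\begin{equation}\label{bound}
U_j(y,y';\bar\mu)^*=U_j(y',y;\mu),\qquad
\|U_j(y,y';\mu)\|\le\max_{s\in\{\sigma,\sigma+1\}}
e^{-s(y-y')\operatorname{Im}\mu}.
\end{equation}

For $y,y'\in\Delta$, let $U(y,y';\mu)$ be the product of these operators along a
path in $\Delta$ that moves one atom at a time. We show below that the path is
immaterial. One can always move each atom just once: first those going right,
beginning with the rightmost, then the others, beginning with the leftmost.

\subsection{Exchange relation}
Let $P_j$ act on atoms $j,j+1$ by
\[
bb\mapsto\tau_b\,bb,\qquad bc\mapsto\tau_b\,cb,\qquad cb\mapsto\tau_b\,bc,
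\qquad cc\mapsto\tau_a\tau_b\,cc .
\]
These operators define a unitary representation of $S_m$, with $P_j$
representing the transposition $s_j$. We claim that for $y_j=y_{j+1}$
\begin{equation}\label{exch}
\zeta(s_j\mu)\Phi_\lambda(y;s_j\mu)
=Y_j(\mu_j-\mu_{j+1})\,\zeta(\mu)\Phi_\lambda(y;\mu),\qquad
Y_j(t)=\frac{tP_j+h}{t-h}.
\end{equation}
Take $j=1$ for notation, put $t=\mu_1-\mu_2$, and omit factors symmetric in
$\mu_1,\mu_2$. The component $bb$ of $\Phi_\lambda$ is $1$. The components $cb$
and $bc$, from which the same factor is omitted, are $\lambda-\mu_2+i\kappa/2$
and $\lambda-\mu_1-i\kappa/2$. The component $cc$ is the sum of
\[
\zeta_a(\lambda_1-\lambda_2)(\lambda_1-\mu_2+i\kappa/2)
(\lambda_2-\mu_1-i\kappa/2)
\]
over both orderings of $\lambda_1,\lambda_2$. This is $-(t+i\kappa)$ for
fermions, and for bosons it is
\[
2\lambda_1\lambda_2+2\mu_1\mu_2-(\lambda_1+\lambda_2)(\mu_1+\mu_2)-\kappa^2/2.
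\]
In every case the exchange of $\mu_1$ and $\mu_2$ acts as
$(i\kappa+t\tau_bP_1)/(i\kappa+t)$. Multiplication by $\zeta_b(-t)/\zeta_b(t)$
gives \eqref{exch}.

Yang's operators $Y_j$ satisfy $Y_j(t)Y_j(-t)=1$ and the Yang--Baxter equation
\cite{Ya}. Their products therefore define operators $Y_w(\mu)$ with
\[
Y_{w'w}(\mu)=Y_{w'}(w\mu)Y_w(\mu),\qquad Y_w(\bar\mu)^*=Y_w(\mu)^{-1}.
\]
The operator $Y_w(\mu)$ has one factor with argument $\mu_p-\mu_q$ for each pair
$p<q$ whose order $w$ reverses.

\subsection{Fused atoms}
Fix the $B$- and $C$-clusters of a family, and let $\nu$ be the list of their
rapidities $\mu$ in the standard order. Inside a cluster $\nu_{j+1}-\nu_j=h$.
Put $n'=n-\sum n_J$, the sum being over these clusters. For a test function
$\varphi$ on $\Lambda_{n',0}$ whose support avoids the fixed centres, integrate
over the $A$-clusters only:
\[
\Phi[\varphi](y;w\nu)=\int\varphi\,Z^{-1}\zeta(w\nu)\Phi_\lambda(y;w\nu)\dm .
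\]
By Lemma \ref{L2} these vectors lie in $\cK$. By \eqref{tr} they are carried
from $y'$ to $y$ by $U(y,y';w\nu)$, along any path.

For a cluster $J$ with $r$ atoms, let $E_J\subset(\mathbb C^2)^{\otimes r}$ be
the space of vectors fixed by its operators $P_j$. The group $S_r$ permutes the
words with $l$ letters $c$ transitively up to sign. So $E_J$ has an orthonormal
basis $e_l$ with at most one vector for each $l$, and the values that occur are
\begin{equation}\label{levels}
\begin{array}{c|l|l}
&\tau_a=1&\tau_a=-1\\ \hline
\tau_b=1&0,1,\dots,r&0,1\\
\tau_b=-1&0,1\ (r=1);\quad1\ (r=2);\quad\text{none}\ (r\ge3)&r-1,r
\end{array}
\end{equation}
For a single cluster with all its atoms at one point $y$, the function
$Z^{-1}\zeta(\nu)\Phi_\lambda$ equals $e^{iM_Ju_Jy}\omega_J$. For $B_r$ we have
$\omega_J=b^{\otimes r}$. For $C_r$ each $\lambda_j$ must sit on atom $j$ or
$j+1$, which replaces a factor $\mp i\kappa$ of $Z$ by $\sqrt\kappa$. Hence
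\[
\omega_J=\kappa^{(1-r)/2}\sum_{j=1}^ri^{\,j-1}(-i)^{r-j}\,
c^{\otimes(j-1)}\otimes b\otimes c^{\otimes(r-j)} .
\]
In both cases $\omega_J$ is a nonzero multiple of the lowest $e_l$, and
\begin{equation}\label{wd}
\varpi_J\|\omega_J\|^2=r!(r-1)!\,\kappa^{r-1}|\sigma|^r .
\end{equation}

Let $G_J(y,y')$ transport all atoms of $J$ from the point $y'$ to the point $y$.
Assume for the moment that
\begin{equation}\label{unit}
G_J(y,y')\ \text{ is a unitary propagator on }\ \cF\otimes E_J .
\end{equation}
Move the cluster to the right through an empty interval of length $\delta$. The
vector $\omega_J$ acquires the phase $e^{iM_Ju_J\delta}$. A general $e_l$
becomes $\sum_{l'\le l}\xi_{ll'}\otimes e_{l'}$, where $\xi_{ll'}$ has $l-l'$
quanta in the interval. The integral terms in the solution of \eqref{tr} are
$O(\delta)$. So the one-quantum amplitude is
$i\sqrt\kappa\sum_j\pm\ell_je_l+O(\delta)$, where $\ell_j$ sends $c$ to $b$ and
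$b$ to $0$ at atom $j$.

This leading term is nonzero unless $e_l$ is lowest. Indeed, all signs are plus
if $\tau_a=1$ or $l=1$, and in the one remaining case $e_l=c^{\otimes r}$ the
summands are orthogonal. Fix a small $\delta$. Over successive empty intervals
the probabilities of the $e_l$ evolve by the Markov matrix $\|\xi_{ll'}\|^2$,
and so they concentrate on the lowest level.

Consider the isometries
\[
\Omega_J(X)\xi=e^{iM_Ju_JX}G_J(0,X)(\xi\otimes\omega_J)/\|\omega_J\|,
\qquad\xi\in\cF .
\]
If $\xi$ has bounded support, this vector is independent of $X$ for large $X$.
So a strong limit $\Omega_J$ exists as $X\to+\infty$. It is onto
$\cF\otimes E_J$. For if $\xi'$ in that space has bounded support, then
$G_J(X,0)\xi'=\xi_X\otimes\omega_J+o(1)$ with $\xi_X$ supported to the left of
$X$, and so $\xi'$ is within $o(1)$ of the range of $\Omega_J$. (Arguments of
this kind are familiar from \cite{KM}.) Taking the clusters from left to right
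and composing these maps, we obtain a unitary operator
\[
\Omega:\cH_{n',0}\to\mathsf E\cK ,
\]
where $\mathsf E$ is the orthogonal projection onto $\cF\otimes\bigotimes_JE_J$.
If $n'<0$, both spaces are zero. By Lemma \ref{L2} and the choice of $Z$,
\[
\Phi[\varphi](X,\dots,X;\nu)
=\psi[\varphi]\otimes\bigotimes\nolimits_Je^{iM_Ju_JX}\omega_J+o(1).
\]
Since $\nu_{j+1}-\nu_j=h$ inside a cluster, \eqref{exch} at $\mu=\nu$ reads
$\Phi[\varphi](X,\dots,X;s_j\nu)=\frac12(1-P_j)\Phi[\varphi](X,\dots,X;\nu)$.
The left side vanishes because it violates the order of a chain. Thus the error
$o(1)$ also lies in $\mathsf E\cK$, where transport is unitary. Transporting to
the origin gives
\begin{equation}\label{fibre}
\Phi[\varphi](0;\nu)=\Big(\prod\nolimits_J\|\omega_J\|\Big)\,\Omega\psi[\varphi].
\end{equation}

It remains to prove \eqref{unit}. For $B_1$ it follows from \eqref{bound}. Taking
only clusters $B_1$, we find from \eqref{fibre} and \eqref{bose} that the
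vectors $\Phi[\varphi](0;\mu)$ are dense in $\cK$ for real
$\mu_1<\dots<\mu_m$. Testing on them shows that $U$ does not depend on the path
and, by \eqref{exch}, that
\begin{equation}\label{flat}
U(y,y';s_j\mu)\,Y_j(\mu_j-\mu_{j+1})=Y_j(\mu_j-\mu_{j+1})\,U(y,y';\mu)
\end{equation}
whenever $y_j=y_{j+1}$ and $y'_j=y'_{j+1}$. Both statements extend analytically
to complex $\mu$.

Now take one cluster, and write $G(\mu)$ for the transport of its atoms between
two points with arbitrary rapidities $\mu$. Clearing the denominator in
\eqref{flat} and setting $\mu=s_j\nu$ gives
$G(\nu)(1+P_j)=(1+P_j)G(s_j\nu)$. Hence $G(\nu)$ preserves $\cF\otimes E_J$, and
so does the reverse transport. The list $\bar\nu$ is $\nu$ reversed. Sorting it
by adjacent transpositions gives $RG(\bar\nu)=G(\nu)R$, where $R$ is a product
of operators $(kP_j+1)/(k+1)$ with integers $k\ge1$. Since
$\mathsf ER=R\mathsf E=\mathsf E$, we get
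$\mathsf EG(\bar\nu)\mathsf E=\mathsf EG(\nu)\mathsf E$. Together with
$G(\bar\nu)^*=G(\nu)^{-1}$, this proves \eqref{unit}. We have established the
following.

\begin{proposition}
Transport in $\Delta$ is independent of the path and satisfies \eqref{flat}. For
every family of $B$- and $C$-clusters with distinct centres, formula
\eqref{fibre} holds with a unitary operator $\Omega:\cH_{n',0}\to\mathsf E\cK$.
\end{proposition}

\section{Nested contours, residues and the Plancherel formula}

Let $f:\Delta\to\cK$ be continuous, compactly supported in the interior of
$\Delta$, and of bounded support in $x$. Such vectors are dense in $\cH_{n,m}$.
Put $\tilde f=(\rho/\sigma^m)^{1/2}f$ and
\[
F(\mu)=\int_\Delta U(0,y;\mu)\tilde f(y)\,dy,\qquad
\hat F(\mu)=\sum_{w\in S_m}Y_w(\mu)^{-1}F(w\mu).
\]
The function $F$ is entire and bounded on horizontal strips, and
$\hat F(w\mu)=Y_w(\mu)\hat F(\mu)$. Let $\Gamma$ be the contour
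$\operatorname{Im}\mu_p=-2\varsigma\kappa p$, $p=1,\dots,m$. We evaluate in two
ways the limit as $\eta\downarrow0$ of
\begin{equation}\label{I}
I_\eta=\int_\Gamma\langle\hat F(\bar\mu),F(\mu)\rangle\,
e^{-\eta\sum\mu_p^2}\frac{d^m\mu}{(2\pi)^m}.
\end{equation}

\subsection{Evaluation in position space}
The term $w$ of the scalar product in \eqref{I} is
\begin{equation}\label{wterm}
\iint\big\langle\tilde f(y),\,U(y,0;w\mu)Y_w(\mu)U(0,y';\mu)\tilde f(y')
\big\rangle\,dy\,dy' .
\end{equation}
Suppose $w\ne1$, and fix $y,y'$ in the support of $f$. Let each $\mu_p$ travel at
constant speed from $y'_p$ to the coordinate of $y$ which it occupies in $w\mu$,
and call its displacement $d_p$. A pair $p<q$ meets exactly when $w$ reverses
it, and then $d_p>d_q$. Since the support of $f$ avoids the walls, $|d|$ is
bounded below by a positive constant.

By \eqref{flat}, the operator in \eqref{wterm} is the product of the transports
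along this motion, with a factor $Y_j(\mu_p-\mu_q)$ at each meeting. Shift
$\mu_p$ to $\mu_p+i\varsigma Ld_p$, where $L>0$. For every pair that meets,
$\varsigma\operatorname{Im}(\mu_p-\mu_q)$ stays at least $2\kappa$. So no pole
is crossed and the factors $Y_j$ remain bounded. Because $\sigma$ and $\sigma+1$
both have the sign $\varsigma$, \eqref{bound} bounds the product by
$\mathrm{const}\cdot e^{-\sigma_0L|d|^2}$, where
$\sigma_0=\min(|\sigma|,|\sigma+1|)$. For $L=\sigma_0/2\eta$ the $\mu$-integral
is
\[
O\big(\eta^{-m/2}e^{-\sigma_0^2|d|^2/4\eta}\big),
\]
uniformly in $y,y'$. Thus all terms $w\neq1$ vanish in the limit.

The term $w=1$ is entire. Moving $\Gamma$ to $\mathbb R^m$, we see that it tends
to $(2\pi)^{-m}\int\|F(\mu)\|^2d^m\mu$. To compute this, we show that for
continuous compactly supported $k:\mathbb R\to\cK$ and any $X$,
\begin{equation}\label{one}
\int_{\mathbb R}\Big\|\int U_j(X,y;\mu)k(y)\,dy\Big\|^2\frac{d\mu}{2\pi}
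=\int\langle k,|\rho_j|^{-1}k\rangle\,dy .
\end{equation}
The squared norm on the left is $2\operatorname{Re}K(\mu)$, where
\[
K(\mu)=\iint_{y>y'}\langle k(y),U_j(y,y';\mu)k(y')\rangle\,dy\,dy'
\]
is entire and bounded for $\varsigma\operatorname{Im}\mu\ge0$. By Poisson's
formula and monotone convergence, the left side of \eqref{one} equals
$\lim_{L\to\infty}L\operatorname{Re}K(i\varsigma L)$.

Substitute $y=y'+s/L$. The propagator then has norm at most $e^{-\sigma_0s}$.
The parts of $k(y)$ and $k(y')$ with a quantum in $[y',y]$ tend to zero. Between
the remaining parts the propagator acts, by \eqref{tr}, as $e^{-s|\rho_j|}$,
with an extra factor $e^{-\kappa s/2L}$ on the state $c$. Dominated convergence
gives \eqref{one}.

For real $\mu$ transport is unitary. So in $\|F(\mu)\|$ we may replace
$U(0,y;\mu)$ by $U_1(X,y_1;\mu_1)\cdots U_m(X,y_m;\mu_m)$, with $X$ to the right
of the support of $f$. Apply \eqref{one} for $j=1,\dots,m$ in turn, noting that
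$\rho_j$ commutes with the transport of the other atoms. We obtain
\begin{equation}\label{first}
\lim_{\eta\downarrow0}I_\eta=\langle\tilde f,|\rho|^{-1}\tilde f\rangle
=|\sigma|^{-m}\|f\|^2 .
\end{equation}

\subsection{Evaluation by residues}
For a partition $r$ of $m$, let $\nu$ consist of strings of lengths $r_J$, with
real centres $u_J$ and step $\nu_{j+1}-\nu_j=h$. Define $\mathsf E$ as before. We
shall show that
\begin{equation}\label{second}
I_\eta=\sum_r\int\|\mathsf E\hat F(\bar\nu)\|^2e^{-\eta\sum\nu_p^2}
\prod_Jr_J!(r_J-1)!\,\kappa^{r_J-1}\frac{du_J}{2\pi},
\end{equation}
where the centres of strings of equal length are ordered. The sum is over all
partitions if $\tau_b\sigma>0$, and has only the term $r=(1,\dots,1)$ if
$\tau_b\sigma<0$.

If $\tau_b\sigma<0$, then $h=-i\varsigma\kappa$, and no pole $\mu_p-\mu_q=h$,
$p<q$, lies between $\Gamma$ and $\mathbb R^m$. On $\mathbb R^m$ we have
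$\sum_w\langle\hat F(w\mu),F(w\mu)\rangle=\|\hat F(\mu)\|^2$, which gives
\eqref{second}.

Now let $\tau_b\sigma>0$, so that $h=i\varsigma\kappa$. We use the following
identity \cite[Proposition 5.1]{BBC}. Let $N$ be an entire function on
$\mathbb C^m$ with Gaussian decay in vertical strips, and let
$\alpha_p>\alpha_{p+1}+1$. Then
\begin{multline}\label{res}
\int_{\operatorname{Re}z_p=\alpha_p}N(z)\prod_{p<q}\frac{z_p-z_q}{z_p-z_q-1}
\prod_p\frac{dz_p}{2\pi i}\\
=\sum_r\frac1{\prod_km_k(r)!}\int_{\operatorname{Re}t_J=\alpha_m}
\det\Big[\frac1{t_I+r_I-t_J}\Big]N^{\rm sym}(t\circ r)\prod_J\frac{dt_J}{2\pi i}.
\end{multline}
Here $r$ runs over the partitions of $m$, and $m_k(r)$ is the number of parts
equal to $k$. The list $t\circ r$ consists of the strings
$t_J,t_J+1,\dots,t_J+r_J-1$. The entire function $N^{\rm sym}$ is the sum of
$N(z)\prod_{p<q}(z_p-z_q+1)/(z_p-z_q)$ over all permutations of $z$.

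To bring \eqref{I} to this scalar form, put
\[
\gamma(\mu)=\prod_{p<q}\frac{\mu_p-\mu_q-h}{\mu_p-\mu_q},\qquad
\Theta(\mu)=\gamma(-\mu)\hat F(\mu).
\]
The function $\hat F$ has at most simple poles, on $\mu_p-\mu_q=-h$ with $p<q$.
It vanishes on $\mu_j=\mu_{j+1}$ because $Y_j(0)=-1$. By its transformation law
it then vanishes on every hyperplane $\mu_p=\mu_q$. Therefore $\Theta$ is
entire, and by Cauchy's estimates it is polynomially bounded on horizontal
strips. Since
$\langle\hat F(\bar\mu),F(\mu)\rangle
=\langle\Theta(\bar\mu),F(\mu)\rangle/\gamma(\mu)$,
formula \eqref{res} applies with $z=\mu/h$. Apart from the Gaussian,
$N^{\rm sym}$ is
\[
\gamma(\mu)\gamma(-\mu)\sum_w\langle\hat F(w\bar\mu),F(w\mu)\rangle
=\langle\Theta(\bar\mu),\Theta(\mu)\rangle ,
\]
because $\gamma(\mu)\gamma(-\mu)$ is symmetric.

Move the contours linearly to $\operatorname{Re}t_J=(1-r_J)/2$. The real parts of
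$t_I+r_I-t_J$ remain positive, so no pole is met. At the end $h(t\circ r)=\nu$.
We have
\[
\Theta(s_j\mu)=\frac{tP_j+h}{t+h}\,\Theta(\mu),\qquad t=\mu_j-\mu_{j+1}.
\]
Taking $\mu=s_j\nu$ inside a string shows that
$\Theta(\nu)=\mathsf E\Theta(\nu)$. Sorting $\bar\nu$ into $\nu$, as in
Section 3, shows that $\mathsf E\Theta(\nu)=\mathsf E\Theta(\bar\nu)$. Hence, for
distinct centres,
\[
\langle\Theta(\bar\nu),\Theta(\nu)\rangle=\|\mathsf E\Theta(\bar\nu)\|^2
=|\gamma(\nu)|^2\|\mathsf E\hat F(\bar\nu)\|^2 .
\]
Cauchy's determinant formula and a telescoping product give
\[
\det\Big[\frac1{t_I+r_I-t_J}\Big]=\prod_J\frac1{r_J}\prod_{I<J}D_{IJ},\qquad
|\gamma(\nu)|^2=\prod_J(r_J!)^2\prod_{I<J}D_{IJ}^{-1},
\]
where
\[
D_{IJ}=\frac{4(u_I-u_J)^2+\kappa^2(r_I-r_J)^2}{4(u_I-u_J)^2+\kappa^2(r_I+r_J)^2}.
\]
The changes of variables contribute $\prod_J\kappa^{r_J-1}$. This proves
\eqref{second}. It also shows that the integrand does not depend on the order in
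which the strings are listed.

\subsection{The transform}
Let $\eta\downarrow0$ in \eqref{second}. Since $\sum\nu_p^2-\sum r_Ju_J^2$ is
constant, monotone convergence removes the Gaussian. By \eqref{levels}, the
partitions with $\mathsf E\neq0$ correspond exactly to the families of allowed
$B$- and $C$-clusters.

Define $(Tf)(u)=\langle\Psi_u,f\rangle$. The operators $Y_w(\mu)$ are regular at
$\mu=\nu$. So \eqref{exch} gives
$\Phi[\varphi](y;w\nu)=U(y,0;w\nu)Y_w(\nu)\Phi[\varphi](0;\nu)$. By
\eqref{PsiPhi} and \eqref{fibre}, the integral over the $A$-clusters is
\[
\int_{\Lambda_{n',0}}\varphi\,\overline{Tf}\dm
=\langle\hat F(\bar\nu),\Phi[\varphi](0;\nu)\rangle
=\prod_J\|\omega_J\|\;\langle\hat F(\bar\nu),\Omega\psi[\varphi]\rangle .
\]
As $\Omega$ and $\psi[\cdot]$ are unitary,
\[
\int_{\Lambda_{n',0}}|Tf|^2\dm
=\prod_J\|\omega_J\|^2\,\|\mathsf E\hat F(\bar\nu)\|^2 .
\]
Combining this with \eqref{wd}, \eqref{first} and \eqref{second}, we arrive at
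the completeness of the Bethe states.

\begin{proposition}\label{iso}
The map $T$ extends to an isometry
$\cH_{n,m}\to L^2(\Lambda_{n,m},\mathfrak m)$, and $T^*\varphi=\Psi[\varphi]$
for test functions $\varphi$.
\end{proposition}

\section{Orthogonality, conservation laws and the scattering operator}

It remains to prove that $T$ is onto. Clusters of equal velocity never separate
under $\bH$, so we separate them by a higher flow. For real $C$ put
\[
Q(u)=\sum_p(\nu_p+C)^2=\sum_Jm_J(u_J+C)^2+\text{const},
\]
where the constant is real and depends only on the kinds of the clusters.

Let $\Xi(y)=(\rho/\sigma^m)^{-1/2}\Psi[\varphi](y)$. Define $\Xi_j$ and
$\Xi_{jj}$ by inserting $(w\nu)_j+C$ and its square, respectively, in the term
$w$ of \eqref{PsiPhi}. Primes refer to a second test function $\varphi'$. By
\eqref{flux}, the currents
\[
\mathcal J_j=\langle\Xi',\rho\rho_j^{-1}\Xi_j\rangle
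+\langle\Xi'_j,\rho\rho_j^{-1}\Xi\rangle
\]
satisfy
$\partial_{y_j}\mathcal J_j
=i\langle\Xi',\rho\,\Xi_{jj}\rangle-i\langle\Xi'_{jj},\rho\,\Xi\rangle$.
They decrease rapidly by Lemma \ref{L2}.

On the wall $y_j=y_{j+1}$, pair the terms $w$ and $s_jw$ by means of
\eqref{exch}. With $t=\mu_j-\mu_{j+1}$ and $Y_j=Y_j(t)$ we have
\[
1+Y_j=\frac{t(1+P_j)}{t-h},\qquad
\mu_j+\mu_{j+1}Y_j-P_j(\mu_{j+1}+\mu_jY_j)=-h(1+Y_j).
\]
These identities apply for generic rapidities, and their consequences extend to
clusters by continuity. Thus $P_j\Xi=\Xi$ and $\Xi_j-P_j\Xi_{j+1}=-h\Xi$ on the
wall. Therefore
\[
\mathcal J_j-\mathcal J_{j+1}
=-(h+\bar h)\langle\Xi',\rho\rho_j^{-1}\Xi\rangle=0
\]
there. Integrating $\sum_j\partial_{y_j}\mathcal J_j$ over $\Delta$ gives
$\langle\Psi[\varphi'],\Psi[Q\varphi]\rangle
=\langle\Psi[Q\varphi'],\Psi[\varphi]\rangle$. It follows that
\begin{equation}\label{const}
\|\Psi[e^{-isQ}\varphi]\|\ \text{ does not depend on }s\in\mathbb R .
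\end{equation}

Next consider $\Psi[e^{-isq}\varphi]$ as $s\to+\infty$, for any smooth real
function $q$ on $\Lambda_{n,m}$. By Lemma \ref{L2}, each term is a Fourier
integral in the $X_J$, multiplied by fixed decaying functions of the gaps.
Integrate by parts in $u$. Up to an error $o(1)$ in $L^2$, the term is
concentrated where the clusters have diameter $o(s)$ and the vector $(X_J/s)$
lies in any given neighbourhood of the values of
$(M_J^{-1}\partial q/\partial u_J)$ on $\operatorname{supp}\varphi$.

Suppose that the clusters fall into groups $u^1,\dots,u^k$ whose speeds
$M_J^{-1}\partial q/\partial u_J$ increase strictly from each group to the next,
at every point of $\operatorname{supp}\varphi$. Then only the fillings in which
the groups stand in this order survive. The factors between different groups are
the same for all these fillings. Hence
\begin{equation}\label{sep}
\Psi[e^{-isq}\varphi]=\mathcal C\int e^{-isq}\,\theta\,\varphi\;
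\Psi_{u^1}\otimes\dots\otimes\Psi_{u^k}\dm+o(1).
\end{equation}
Here $\theta$ is the product of the phases \eqref{SIJ} over the pairs of clusters
that the grouping puts out of the standard order. The map $\mathcal C$
concatenates words and discards configurations in which the groups are not in
order. It is bounded on each sector, and the discarded part is $o(1)$ by the same
estimate.

Take $q=\varsigma Q$. The $A$-clusters have speed zero, and the others have
speeds $2m_J(u_J+C)/|M_J|$. Let $\varphi$ be supported where the latter are
positive and distinct. As $C$ varies, such functions form a dense subset of
$L^2(\Lambda_{n,m},\mathfrak m)$. Put all $A$-clusters in one group and every
other cluster in a group of its own. Split $\varphi$ according to the sequence of
kinds of the $B$- and $C$-clusters, ordered by speed.

For large $s$ this sequence, and the division into groups, can be read from the
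configuration. So the pieces are asymptotically orthogonal, and $\mathcal C$ is
asymptotically isometric on each. The $A$-group is governed by \eqref{bose}. For
a single cluster $J$, the ordinary Plancherel theorem in $X_J$ gives
$\|\Psi[\varphi]\|^2=\vartheta_J\|\varphi\|^2$ with a constant $\vartheta_J>0$.
Thus \eqref{const} and \eqref{sep} yield
\[
\|T^*\varphi\|^2=\int\vartheta\,|\varphi|^2\dm,\qquad
\vartheta=\prod\nolimits_J\vartheta_J>0 ,
\]
the product being over the $B$- and $C$-clusters. So $TT^*$ is multiplication by
$\vartheta$. By Proposition \ref{iso} it is a projection, whence $\vartheta=1$
and $T$ is unitary.

Multiplication by $\mathcal E$ is essentially self-adjoint on test functions. By
Lemmas \ref{L1} and \ref{L2}, the operator $\bH$ on $\mathcal D$ is a symmetric
extension of its image under $T^*$. The same holds for $\bH$ plus any real
multiple of $\bP$. Finally, the power sums of the $\lambda$'s and of the $\mu$'s
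are real on $\Lambda_{n,m}$. They determine the rapidities, and hence the
clusters, since different clusters have different real parts. We have proved our
main result.

\begin{theorem}\label{main}
For all statistics, all distinct velocities, all $g>0$ and all $n,m$, the
Hamiltonian $\bH$ is essentially self-adjoint on $\mathcal D$. The Bethe
transform
\[
T:\cH_{n,m}\to L^2(\Lambda_{n,m},\mathfrak m),\qquad
(Tf)(u)=\langle\Psi_u,f\rangle,
\]
with the clusters \eqref{table} and the measure \eqref{meas}, is unitary. In the
sense of $L^2$,
\[
e^{-it\bH}f=\int_{\Lambda_{n,m}}e^{-it\mathcal E(u)}
\langle\Psi_u,f\rangle\,\Psi_u\dm .
\]
The self-adjoint operators $T^*(\sum\lambda^k)T$ and $T^*(\sum\mu^k)T$, $k\ge1$,
commute strongly with one another and with $\bH$, and their joint spectrum is
simple.
\end{theorem}

As a check on the constants, consider $C_2$. The word $bab$ has two gaps, and
$|\Psi_u|^2$ decays in each at the rate $\kappa|\sigma|$. The words $cb$ and $bc$
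have one such gap and amplitudes of modulus $g/\kappa$. The squared norm per unit
length is therefore
\[
\frac1{\kappa^2\sigma^2}+\frac{2g^2}{\kappa^3|\sigma|}
=\frac{|1+2\sigma|}{\kappa^2\sigma^2}=\frac{|M|}{\varpi},
\]
as the theorem requires.

We turn to scattering. For each velocity $V$ in \eqref{table}, let $\cH(V)$ be
the closed span of the vacuum and of the packets whose clusters all have velocity
$V$. On this space $\bH=V\bP$. In particular, $\cH(1)$ and $\cH(v)$ are the Fock
spaces of $a$ and $b$. Put $\cH_{\rm as}=\bigotimes_V\cH(V)$; each sector
involves only finitely many factors. Let $\bH_{\rm as}$ be the sum of the
operators $V\bP$ on the factors.

The transforms of the factors define a unitary map $T_{\rm as}$ from
$\cH_{\rm as}$ onto $\bigoplus L^2(\Lambda_{n,m},\mathfrak m)$. Let
$\mathcal C_-$ and $\mathcal C_+$ concatenate the factors in the order of
decreasing and of increasing velocity. Apply \eqref{sep} with $q=\mp\mathcal E$,
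grouping the clusters by velocity. For $t\to-\infty$ the order is the standard
one, so $\theta=1$. For $t\to+\infty$ every pair with different velocities is
reversed. This proves the following.

\begin{theorem}\label{scat}
In every sector the wave operators
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}
e^{it\bH}\,\mathcal C_\pm\,e^{-it\bH_{\rm as}}
\]
exist and are unitary. They are $W_-=T^*T_{\rm as}$ and
$W_+=T^*S^{-1}T_{\rm as}$, where $S=\prod_{V_I>V_J}S_{IJ}$ is given by
\eqref{SIJ}. In the representation $T_{\rm as}$, the scattering operator
$W_+^*W_-$ is multiplication by $S$.
\end{theorem}

\section{Example: the fermionic superradiance model}

\subsection{The model and its parameters}
The Hamiltonian proposed in \cite{BP} is
\begin{equation}\label{BPH}
\bH=i\int_{\mathbb R}\big[\psi_1^\dagger\psi_{1,x}-\psi_2^\dagger\psi_{2,x}
-\beta\varepsilon^\dagger\varepsilon_x
+i\alpha(\varepsilon\psi_2^\dagger\psi_1
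+\varepsilon^\dagger\psi_1^\dagger\psi_2)\big]dx ,
\end{equation}
with fermions $\psi_1,\psi_2$, a photon field $\varepsilon$, $\alpha>0$ and
$0<\beta<1$. It extends Rupasov's model \cite{Ru}, in which the atoms are at
rest. The conserved numbers are $\mathbf N_F=N_{\psi_1}+N_{\psi_2}$ and
$\mathbf N_B=N_\varepsilon+N_{\psi_2}$. In \cite{BP} the model is expected to
have localized many-photon states, called quantum solitons. A stable vacuum is
also sought there by adding chemical potentials.

We allow any real $\beta\ne\pm1$. The velocities of $\psi_1,\psi_2,\varepsilon$
are $-1,1,\beta$. For $\beta>-1$ take $a=\psi_1$, $b=\varepsilon$, $c=-\psi_2$
and reflect $x$. The normalization of Section 2 gives
\[
v=\frac{1-\beta}2,\qquad\sigma=\frac2{\beta-1},\qquad
\kappa=\frac{\alpha^2}{2(1+\beta)} .
\]
The original momenta $k$ of a fermion and $p$ of a photon are related to the
rapidities by $\lambda=-k$ and $\mu=(1-\beta)p/2$. For $\beta<-1$ take instead
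$a=\varepsilon$ and $b=\psi_1$. Then $v=2/(1-\beta)$ and
$\kappa=\alpha^2/(\beta^2-1)$.

In both cases the pure photon functions \eqref{Psi} are the eigenfunctions
\cite{LL} of
\begin{equation}\label{LL}
-\sum_j\partial_j^2+\frac{2\alpha^2}{1-\beta^2}\sum_{i<j}\delta(x_i-x_j).
\end{equation}
This gas is repulsive for $|\beta|<1$ and attractive for $|\beta|>1$.

\subsection{Spectrum, scattering and solitons}
Let $0<\beta<1$. Then $\tau_a=-1$, $\tau_b=1$ and $\sigma<0$, so \eqref{table}
allows only $A_1$ and $B_1$. The energy and the scattering phase are
\begin{equation}\label{BPS}
-\sum_ik_i+\beta\sum_jp_j,\qquad
S=\prod_{i,j}\frac{2k_i+(1-\beta)p_j+i\kappa}{2k_i+(1-\beta)p_j-i\kappa}.
\end{equation}

Without fermions every photon pulse moves rigidly. The meaningful test for a
soliton is therefore whether it survives a collision. Let $n\ge1$ and $m\ge2$,
and fix the $k_i$ and $\sum p_j$. For almost all their values, $S$ is a
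nonconstant rational function of the relative photon momenta, because its pole
at $2k_1+(1-\beta)p_1=i\kappa$ is not cancelled. Its level sets have measure
zero, so multiplication by $S$ has no eigenvector. Theorems \ref{main} and
\ref{scat} now give the following.

\begin{proposition}
Consider \eqref{BPH} on the line.
\begin{enumerate}
\item For $0<\beta<1$ the Bethe states with real momenta are complete, and the
scattering operator is \eqref{BPS}. There are no quantum solitons: at almost all
fermion momenta and total photon momenta, no normalizable relative wave function
of two or more photons is reproduced by a collision with fermions.
\item For $0<\beta<1$ and all real $a_F,a_B$, the operator
$\bH-a_F\mathbf N_F-a_B\mathbf N_B$ has purely absolutely continuous spectrum
$\mathbb R$ in every sector except the vacuum. It has no ground state in Fock
space.
\item For $|\beta|>1$ photon strings of every length occur, and collisions
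multiply them by phases. For $\beta>1$ there are no other composite clusters.
For $\beta<-1$ there is exactly one more kind, with $\mathbf N_F=2$,
$\mathbf N_B=1$ and velocity $1/\beta$.
\end{enumerate}
\end{proposition}

\section{Conclusion}

The quantum three-wave interaction on the line has been diagonalized by an
explicit unitary transform, for every choice of statistics and of distinct
velocities. Transporting the atoms through the field of extreme velocity reduces
the problem to Yang's operator. The sign of $\tau_b\sigma$ decides whether its
poles contribute, and the invariants of the symmetric group decide which
clusters they produce. The conservation laws and the scattering operator follow
from the same transform.

For the superradiance model this gives the full spectral and scattering theory.
In the range $0<\beta<1$ the photons are governed by a repulsive Bose gas and
form no solitons. A stable vacuum on the line must be sought outside Fock space,
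for instance as a Dirac sea of the kind constructed in \cite{BSW}. Periodic
boundary conditions and finite densities are not covered by the present results.

\end{document}
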